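\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\newcommand{\fc}{\mathsf{FC}}
\newcommand{\fcdatalog}{\mathsf{FC}\text{-}\mathsf{Datalog}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\factor}{\sqsubseteq}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\MM}{\operatorname{MM}}
\newcommand{\docs}{\mathcal{D}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\test}{\mathsf{Test}}
\newcommand{\plain}{\mathsf{Plain}}

\begin{document}
\title{The Exact Cost of Acyclic String Querying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
$\fc$ is a logic on strings that is built from word equations and closely connected to core spanners. Its acyclic conjunctive queries can be evaluated in cubic time by treating concatenation as a relation. We determine when this can be improved, and by how much.

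Suppose that the repetitions in a document of length $n$ have exponent $O(n^\alpha)$. We give an algorithm that checks every acyclic query in time $n^{\max(\omega,2+\alpha)+o(1)}$, where $\omega<2.38$ is the exponent of matrix multiplication. We then show that this exponent is optimal for every $\alpha\in[0,1]$, assuming the Strong Exponential Time Hypothesis (SETH) and the $k$-Clique Hypothesis. On unrestricted documents, SETH alone gives the exact exponents $3$ for acyclic queries, $3h$ for queries of generalized hypertree width $h$, and $3$ for guarded $\fcdatalog$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A rule-based system for information extraction treats a text as a database and runs queries on it. For relational databases, the basic tractable class is that of the acyclic conjunctive queries: the algorithm of Yannakakis~\cite{Yan} checks them in linear time, and nothing can be faster. For queries that concatenate and compare parts of a text, acyclicity also leads to polynomial time. Here we ask which polynomial.

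We first introduce the query language and the role of acyclicity, and then describe our results.

\subsection*{FC and FC-Datalog.}
In the logic $\fc$ of Freydenberger and Peterfreund~\cite{FP}, variables range over the factors of an input word, and atoms are word equations such as $x\doteq yz$. With regular constraints, its existential-positive fragment has the expressive power of the core spanners of Fagin et al.~\cite{FKRV}. Adding recursion gives $\fcdatalog$.

Bell, Day and Freydenberger~\cite{BDF} showed that $\fcdatalog$ has $\mathsf{EXP}$-complete combined complexity. They obtained efficient fragments by restricting recursion and removing nondeterminism. As a further direction, they proposed imposing structural criteria such as acyclicity on the rules, each of which is a conjunctive query.

\subsection*{Acyclicity.}
Freydenberger and Thompson~\cite{FT} defined acyclicity for conjunctive queries in $\fc$ by splitting equations into binary concatenations. The relation $x\doteq yz$ has $O(n^3)$ tuples on a word of length $n$, and so the relational algorithm takes cubic time.

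This bound looks wasteful. The cubic relation is generated by only $n$ letters, and it can be represented in linear space~\cite{FT}. One might therefore hope for an algorithm that never expands it.

\begin{exa}\label{ex:conj}
An acyclic query may contain both $x\doteq yz$ and $x'\doteq zy$, and so ask for two factors that are rotations of each other. On the word $\ta^n\tc\,\ta^n$, these equations have $\Theta(n^3)$ solutions, as we can take $y=\ta^i\tc\,\ta^j$ and $z=\ta^k$. This relies on the long repetitions in the word. We shall see that without them there are only $O(n^2\log^2 n)$ solutions.
\end{exa}

\subsection*{Other Related Work.}
Valiant~\cite{Val} reduced context-free parsing to matrix multiplication, and Abboud, Backurs and Vassilevska Williams~\cite{ABV} gave a matching lower bound from clique detection. Our clique reduction follows theirs in using the three-way split of Ne\v{s}et\v{r}il and Poljak~\cite{NP}, but it has no recursion available. Encoding a tuple of vertices in the digits of a position was used for compressed strings in~\cite{ABBK}.

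For regex with back-references, Kumabe and Uezato~\cite{KU} gave a near-linear algorithm when one reference is executed, and a conditional superlinear lower bound when two are. They also proved an $n^{2k-o(1)}$ lower bound under SETH for $k$ memories, with references under a Kleene star. These results do not determine the cost of acyclic queries, and we know of no earlier subcubic algorithm or matching lower bound for this class.

Our reduction from satisfiability passes through arithmetic progressions, whose detection is studied in~\cite{Dudek,Coll}; we claim no new result on that problem. It uses a standard sparse set that contains a translate of every small set (see e.g.~\cite{ABS}).

\subsection*{Contributions of this Paper.}
We show that the cost of acyclic queries depends on two features. The first is whether two equations may share two variables, as in Example~\ref{ex:conj}. Queries in which this does not happen, and in which no equation repeats a variable, are called \emph{Berge-acyclic}. The second is the largest exponent of a repetition in the document. The table gives the optimal exponent of the running time.
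\begin{center}
\begin{tabular}{l|ccc}
largest repetition & at most $4$ & $O(n^\alpha)$ & unrestricted\\ \hline
Berge-acyclic & $\omega$ & $\omega$ & $\omega$\\
acyclic & $\omega$ & $\max(\omega,2+\alpha)$ & $3$
\end{tabular}
\end{center}
The upper bounds are unconditional, allow regular constraints, and are polynomial in the size of the query. Thus, we break the cubic bound whenever repetitions have exponent at most $n^{1-\varepsilon}$. The main ingredient is a new bound on the number of pairs $(y,z)$ for which both $yz$ and $zy$ are factors of a word.

The lower bounds hold for fixed queries without regular constraints, over an alphabet of five letters. The bound $2+\alpha$ assumes SETH, and the bound $\omega$ assumes the $k$-Clique Hypothesis. We also state both as reductions, which hold regardless of these hypotheses. Finally, we determine the exponents for bounded hypertree width and for guarded $\fcdatalog$, which addresses the direction proposed in~\cite{BDF}.

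All of our results concern model checking. We do not close the gap between $\mathsf{NP}$ and $\mathsf{PSPACE}$ for satisfiability of word equations, which~\cite{BDF} meets when checking determinism.

\subsection*{Structure of this Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} gives the algorithm, and Section~\ref{sec:lower} shows that it is optimal. Section~\ref{sec:beyond} applies our constructions to wider queries and to recursion, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a fixed finite alphabet and let $\varepsilon$ be the empty word. (In exponents of running times, $\varepsilon$ is a positive real.) We write $u\factor w$ if $u$ is a factor of $w$. The \emph{positions} of a word $w$ of length $n$ are $0,\ldots,n$, and $w[i,j)$ is the factor that \emph{starts} at $i$ and \emph{ends} at $j$. A \emph{border} of $u$ is a word that is both a prefix and a suffix of $u$, possibly $\varepsilon$ or $u$.

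A word has \emph{period} $\pi\geq1$ if any two of its letters at distance $\pi$ are equal. For $u\neq\varepsilon$, let $\per(u)$ be its smallest period, which is $|u|$ minus the length of its longest proper border. The \emph{exponent} of $u$ is $|u|/\per(u)$, and $\ex(w)$ is the largest exponent of a nonempty factor of $w$. For $0\leq\alpha\leq1$, let
\[
\docs_\alpha := \{w\in\Sigma^+ \mid \ex(w)\leq 4|w|^\alpha\}.
\]
Note that $\docs_1=\Sigma^+$. We use two standard facts, the first of which follows from the theorem of Fine and Wilf (see e.g.~\cite{Lot}).
\begin{itemize}
\item[(P1)] If $v\factor u$ and $|v|\geq2\per(u)$, then $\per(v)=\per(u)$.
\item[(P2)] If two occurrences of factors with period $\pi$ overlap in at least $\pi$ letters, then their union has period $\pi$.
\end{itemize}

\subsection*{Conjunctive Queries.}
A \emph{query} $\varphi$ is a conjunction of \emph{equations} $x\doteq\beta$, where $\beta$ is a word of at most two variables or terminals, and \emph{regular constraints} $x\mathbin{\dot\in}\gamma$, where $\gamma$ is a regular expression. The symbol $\uu$ may stand in place of a variable. It denotes the input word and does not count as a variable. We write $w\models\varphi$ if some assignment of factors of $w$ to the variables satisfies all atoms. \emph{Model checking} is the problem of deciding this.

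\begin{defi}
A \emph{join tree} of $\varphi$ is a tree on its equations in which, for every variable, the equations that contain it form a connected subtree. We say $\varphi$ is \emph{acyclic} if it has a join tree. It is \emph{Berge-acyclic} if, in addition, no variable occurs twice in an equation and any two equations share at most one variable.
\end{defi}

A join tree can be found in linear time~\cite{TY}. If two acyclic queries share at most one variable, then their conjunction is acyclic, as we can connect their join trees by an edge. The same holds for Berge-acyclic queries.

We also use equations $x\doteq\beta$ with longer right sides, always with pairwise distinct variables. Such an equation abbreviates the Berge-acyclic query that builds $\beta$ from left to right, with a fresh variable for each intermediate prefix.

\subsection*{Complexity.}
We work on a word RAM. Let $\MM(n)\geq n^2$ be the time needed to multiply two Boolean $n\times n$ matrices, so that $\MM(n)\leq n^{\omega+o(1)}$. The \emph{exponent} of a class of queries on a set of words $\docs$ is the infimum of all $\gamma$ such that each fixed query in the class can be checked in time $O(|w|^\gamma)$ for $w\in\docs$.

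SETH~\cite{IP} states that for every $\varepsilon>0$ there is an $r$ such that $r$-SAT with $\nu$ variables cannot be solved in time $O(2^{(1-\varepsilon)\nu})$. The $k$-Clique Hypothesis (see e.g.~\cite{ABV}) states that for no $\varepsilon>0$ can $k$-cliques in $N$-vertex graphs be detected in time $O(N^{(\omega/3-\varepsilon)k})$ for all sufficiently large multiples $k$ of $3$.

\section{Evaluating Acyclic Queries}\label{sec:upper}
Throughout this section, $w$ is the input word, $n:=|w|\geq2$ and $e:=\ex(w)$. The algorithm does not need to know $e$.

\begin{thm}\label{thm:upper}
For an acyclic query $\varphi$, we can decide $w\models\varphi$ in time
\[
O\bigl(|\varphi|^2\,(\MM(n)+e\,n^2\log^3 n)\bigr).
\]
If $\varphi$ is Berge-acyclic, then time $O(|\varphi|^2\MM(n))$ suffices.
\end{thm}

An equation that shares at most one variable with each of its neighbors can be handled by matrix multiplication. For all other equations, we show that only few tuples matter. Section~\ref{subsec:overlaps} recalls how factors overlap, Section~\ref{subsec:splits} bounds the number of these tuples, and Section~\ref{subsec:algorithm} gives the algorithm.

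\subsection{Overlaps}\label{subsec:overlaps}
For positions $s$ and $t$, let $Z(s,t)$ be the set of words that have an occurrence starting at $s$ and an occurrence ending at $t$. Let $L:=1+\lfloor\log_{3/2}n\rfloor$. The next lemma is the familiar structure of the borders of a word.

\begin{lem}\label{lem:overlaps}
The set $Z(s,t)$ contains at most $eL$ nonempty words, and at most $2L$ of them have exponent less than $3$.
\end{lem}
\begin{proof}
List the words as $u_1,u_2,\ldots$ by decreasing length. Then $u_{i+1}$ is the longest proper border of $u_i$, and so $\per(u_i)=|u_i|-|u_{i+1}|$. These periods do not increase with $i$. If $|u_i|\geq3\per(u_i)$, then $\per(u_{i+1})=\per(u_i)$ by (P1). Hence, whenever the period drops, $|u_{i+1}|<\frac23|u_i|$, and at most $L$ periods occur.

The words with smallest period $\pi$ are consecutive in the list. Their lengths are spaced $\pi$ apart and lie between $\pi$ and $e\pi$. There are thus at most $e$ of them, and at most two are shorter than $3\pi$.
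\end{proof}

We use the following preprocessing, which takes time $O(n^2)$. The trie of all suffixes gives every $w[i,j)$ an identifier that depends only on its value. Dynamic programming gives the longest common extension of each pair of positions, in both directions. With this we can compare factors, and extend a period as far as possible, in constant time. Finally, for each $s$ we run the Knuth--Morris--Pratt algorithm~\cite{KMP} with the pattern $w[s,n)$ on the text $w$. This gives the longest word of every $Z(s,t)$, and the failure function lists the others, with their smallest periods, in constant time per word.

\subsection{Special Splits}\label{subsec:splits}
We call $(y,z)$ a \emph{rotation pair} if $yz\factor w$ and $zy\factor w$. If $t$ is the position between $y$ and $z$ in an occurrence of $yz$, and $q$ is the position between $z$ and $y$ in an occurrence of $zy$, then
\[
y\in Z(q,t)\quad\text{and}\quad z\in Z(t,q).
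\]
Lemma~\ref{lem:overlaps} thus bounds the number of rotation pairs by $O(e^2n^2L^2)$. This is not enough for our purposes. We save a factor $e$ by recovering the part with the larger period from one of its short borders.

\begin{lem}\label{lem:rotations}
There are $O(e\,n^2\log^2n)$ rotation pairs, and they can be listed, possibly with repetitions, in time $O(e\,n^2\log^2n)$.
\end{lem}
\begin{proof}
The $O(n^2)$ pairs with an empty part are listed directly. As $(z,y)$ is a rotation pair whenever $(y,z)$ is, it suffices to list the pairs of nonempty words with $\pi:=\per(y)\geq\per(z)$.

Fix such a pair. Define $t$ as above using the \emph{leftmost} occurrence of $yz$, and define $q$ using any occurrence of $zy$. If $|y|<3\pi$, let $y':=y$. Otherwise, let $y'$ be the prefix of $y$ with $2\pi\leq|y'|<3\pi$ and $|y'|\equiv|y|\pmod\pi$. Then $y'$ is a border of $y$. By (P1), it has smallest period $\pi$ and exponent less than $3$.

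We claim that there is a position $t'$ with $y'\in Z(q,t')$ such that $(t',y')$ determines $(t,y)$ up to four candidates. There are three cases.

\emph{Case 1: $y'=y$.} We take $t':=t$.

\emph{Case 2: $y'\neq y$, and $yz$ has period $\pi$.} We again take $t':=t$. Let $\ell$ be the length of the longest factor with period $\pi$ that ends at $t$. Clearly $|y|\leq\ell$. If $\ell\geq|y|+\pi$, then $w[t-|y|-\pi,\,t+|z|)$ has period $\pi$ by (P2), and $yz$ also occurs $\pi$ positions further left. This contradicts our choice of occurrence. Hence $|y|$ is the unique number in $(\ell-\pi,\ell]$ that is congruent to $|y'|$ modulo $\pi$.

\emph{Case 3: $y'\neq y$, and $yz$ does not have period $\pi$.} We take $t':=t-|y|+|y'|$, so that $y$ starts at $t'-|y'|$. Let $r$ be maximal such that $u:=w[t'-|y'|,r)$ has period $\pi$. Then $\per(u)=\pi$ and $t\leq r<t+|z|$.

Suppose that $r\geq t+2\pi$. Then $w[t,t+2\pi)$ is a factor of $u$, and has smallest period $\pi$ by (P1). It is also a factor of $z$, so $\per(z)\geq\pi$ and hence $\per(z)=\pi$. Applying (P2) to $u$ and $z$ shows that $yz$ has period $\pi$, a contradiction. Therefore $t$ is one of the two numbers in $(r-2\pi,r]$ that are congruent to $t'$ modulo $\pi$, and $y=w[t'-|y'|,t)$. This proves the claim.

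The algorithm goes through all $q$ and $t'$, and through all nonempty $y'\in Z(q,t')$ of exponent less than $3$. It computes the four candidates $(t,y)$ in constant time. For each candidate in which $y$ ends at $t$ and also starts at $q$, it outputs $(y,z)$ for all $z\in Z(t,q)$. Every output is a rotation pair, and by the claim none of the required pairs is missed. By Lemma~\ref{lem:overlaps}, the time is $O(n^2\cdot L\cdot eL)$.
\end{proof}

Two equations can share two variables in other ways than in Example~\ref{ex:conj}. The next definition covers all of them.

\begin{defi}\label{def:special}
A pair $(y,z)$ with $yz\factor w$ is a \emph{special split} if one of the following holds:
\begin{enumerate}
\item $zy\factor w$;
\item $y$ is a suffix of $yz$, or $z$ is a prefix of $yz$;
\item $y$ is a prefix of $z$, or $z$ is a suffix of $y$;
\item $yyz\factor w$, or $yzz\factor w$.
\end{enumerate}
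\end{defi}

\begin{lem}\label{lem:special}
The special splits can be listed, each with the identifiers of $y$, $z$ and $yz$, in time $O(e\,n^2\log^2n)$.
\end{lem}
\begin{proof}
For (1) we use Lemma~\ref{lem:rotations}, which supplies occurrences of $yz$ and $zy$. In (2), one of the parts is a border of $yz$. We go through all factors $w[s,t)$, whose borders belong to $Z(s,t)$.

In the first alternative of (3) and of (4), there is an occurrence of $yy$. If $t$ is its midpoint, then $y\in Z(t,t)$, and the pair is determined by $t$, by $y$, and by the position at which $z$ ends. The second alternatives are symmetric. By Lemma~\ref{lem:overlaps}, items (2) to (4) take time $O(n^2eL)$.
\end{proof}

\subsection{The Algorithm}\label{subsec:algorithm}
We first simplify the query. From now on, every variable has a \emph{domain}, which is a set of factors stored as a bit array over the identifiers. Regular constraints are turned into domains in time $O(|\varphi|n^2)$ by running an NFA from each position.

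We pad every right side to length two with $\varepsilon$. We replace each occurrence of a terminal, of $\varepsilon$ or of $\uu$ by a fresh variable whose domain allows only this value. If a variable $y$ occurs more than once in an equation, we replace each further occurrence by a fresh $y'$. We then attach $y'\doteq yt$ as a leaf below that equation, where $t$ is fresh and has domain $\{\varepsilon\}$. Now every equation has the form $x\doteq yz$ with three distinct variables, and we still have a join tree.

Next, suppose that two adjacent equations share two variables, and that each of these occupies the same one of the three places in both. Then the remaining variables $x$ and $x'$ have equal values in every solution. If $x$ and $x'$ are different variables, they occur on different sides of this edge, so no equation contains both. We rename $x'$ to $x$, intersect their domains, and contract the edge. The result is again a join tree. We repeat this for as long as possible.

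In the resulting tree, an equation is \emph{narrow} if it shares at least two variables with some neighbor, and \emph{wide} otherwise.

\begin{lem}\label{lem:narrow}
If $x\doteq yz$ is narrow, then in every satisfying assignment the values of $y$ and $z$ form a special split.
\end{lem}
\begin{proof}
We write $*$ for the third variable of the neighbor. The two shared variables can be placed in the neighbor in six ways, one of which has been removed by contraction.

Suppose that $y$ and $z$ are shared. The neighbor $*\doteq zy$ gives item (1) of Definition~\ref{def:special}. The neighbors $z\doteq *\,y$ and $y\doteq z\,*$ give (2). The neighbors $z\doteq y\,*$ and $y\doteq *\,z$ give (3).

Suppose that $x$ and $y$ are shared. The neighbor $x\doteq *\,y$ gives (2). The neighbors $y\doteq x\,*$ and $y\doteq *\,x$ force $z=\varepsilon$, which also gives (2). The neighbor $*\doteq xy$ gives $yzy\factor w$ and thus (1). The neighbor $*\doteq yx$ gives (4). The case of $x$ and $z$ is symmetric.
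\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We root the join tree and process it bottom-up, as in~\cite{Yan}. Each equation sends its parent a \emph{message}. This is the set of those values of their shared variables that extend to a solution of its subtree in which all narrow equations use special splits. By Lemma~\ref{lem:narrow}, we have $w\models\varphi$ if and only if the root has such a solution and no domain is empty.

At a narrow equation, we scan the list from Lemma~\ref{lem:special}. We keep the tuples that respect the domains and the messages of the children, and project them. With search trees, this takes time $O(e\,n^2\log^3n)$ per incident edge.

At a wide equation $x\doteq yz$, every message concerns at most one variable. We reject if an incoming message is empty, and otherwise intersect the incoming messages with the domains. Let $X$ be the Boolean matrix with $X[i,j]=1$ if and only if $i\leq j$ and $w[i,j)$ is still allowed for $x$. Define $Y$ and $Z$ likewise. The values of $x$, $y$ and $z$ that extend to a solution are the factors $w[i,j)$ at the nonzero entries of
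\[
X\wedge(YZ),\qquad Y\wedge(XZ^{\mathsf T}),\qquad Z\wedge(Y^{\mathsf T}X),
\]
respectively. This takes time $O(\MM(n))$, plus $O(n^2)$ per incident edge.

There are $O(|\varphi|)$ edges, and finding the contractions takes time $O(|\varphi|^2)$. If $\varphi$ is Berge-acyclic, then all equations are wide and we do not need the special splits.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}
We now show that neither term of Theorem~\ref{thm:upper} can be improved by a polynomial factor. From here on, $\Sigma$ contains the five letters $\ta$, $\tb$, $\tc$, $\langle$ and $\rangle$.

\begin{thm}\label{thm:main}
Let $0\leq\alpha\leq1$. Assuming SETH and the $k$-Clique Hypothesis, the exponent of the acyclic queries on $\docs_\alpha$ is $\max(\omega,2+\alpha)$, and that of the Berge-acyclic queries is $\omega$. For acyclic queries with $\alpha\geq\omega-2$, SETH alone suffices.
\end{thm}

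The upper bounds follow from Theorem~\ref{thm:upper}. As $\docs_0\subseteq\docs_\alpha$, the lower bounds follow from Propositions~\ref{prop:clique} and~\ref{prop:sat} below. Both reductions store numbers in the lengths of factors. In Section~\ref{subsec:tests}, we show how a fixed query can inspect the digits of these numbers.

\subsection{Lists and Tests}\label{subsec:tests}
Let $\theta_\ell$ be the prefix of length $\ell$ of the Thue--Morse word $\ta\tb\tb\ta\tb\ta\ta\tb\cdots$. We need three classical properties of this word (see e.g.~\cite{Lot}). Its factors have exponent at most $2$. For each $t$, it is a concatenation of copies of two blocks of length $2^t$. Finally, $\theta_\ell$ is a palindrome if $\ell$ is a power of $4$.

Our constructions have as parameters a power of four $B\geq4$, a number $g\geq1$, a positive multiple $m$ of $g$, and a number $m_0$ with $0\leq m_0\leq m$. We define
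\[
M:=B^m,\qquad K:=B^{m_0},\qquad R:=(\theta_K)^{M/K},\qquad F:=R\,\tc\,R\,\tc\,R .
\]
Then $R$ is a palindrome of length $M$. For each $t\leq m$, cutting $R$ into consecutive pieces of length $B^t$ gives at most two different words, which we call the \emph{$t$-blocks}. Let $\rho(i)$ and $\lambda(i)$ be the prefix and the suffix of $R$ of length $i$. These are reversals of each other.

A word is \emph{plain} if it contains neither $\langle$ nor $\rangle$. A \emph{list} is a finite set of plain words. Given lists $W_1,\ldots,W_\ell$, where always $W_1=\{F\}$, we define the \emph{tags} $\tau_s:=\langle\theta_s\rangle$. The \emph{catalogue} of the lists is the concatenation, for $s=1,\ldots,\ell$, of the words
\[
\tau_s\,x_1\,\tau_s\,x_2\cdots\tau_s\,x_d\,\tau_s,\qquad\text{where }W_s=\{x_1,\ldots,x_d\}.
\]
In a query, $x\in W_s$ abbreviates $\hat x\doteq\tau_s\,x\,\tau_s$ for a fresh variable $\hat x$. Note that this mentions only the number $s$, and not the contents of the list. We let $\plain(y)$ be the query $f\doteq u\,y\,v\wedge f\in W_1$, with fresh $f$, $u$ and $v$.

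\begin{lem}\label{lem:catalogue}
Let the input word $w$ be a catalogue.
\begin{enumerate}
\item For plain $x$, the query $x\in W_s$ holds if and only if $x$ belongs to $W_s$.
\item The query $\plain(y)$ holds if and only if $y\factor F$.
\item If all entries of all lists are factors of $F$, then $\ex(w)\leq\max(4,2M/K)$.
\end{enumerate}
\end{lem}
\begin{proof}
Brackets occur only at the two ends of tags, and different lists have different tags. This gives (1). As $\tau_1$ occurs exactly twice, the query $f\in W_1$ forces $f=F$, which gives (2).

For (3), let $u\factor w$ have smallest period $\pi$. Suppose first that $u$ is plain. If it lies inside a tag, its exponent is at most $2$. Otherwise $u\factor F$. If $u$ contains $\tc$, its exponent is less than $3$, since $F$ contains $\tc$ only twice. If it does not, then $u\factor R$. In that case $u$ meets at most $M/K$ copies of $\theta_K$, each in at most $2\pi$ letters.

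Now suppose that $u$ contains a bracket and $|u|\geq4\pi$. Then it contains several brackets. As the two kinds alternate in $w$, it contains $\langle$, and does so among its first $\pi$ letters. Hence $u$ has a factor $vvv$ where $|v|=\pi$ and $v$ begins with $\langle$. Call the factor from the beginning of one tag to the end of the next tag a \emph{record}. The record at the beginning of $vvv$ lies within $vv$, and so it occurs again $\pi$ positions later. But the records of a catalogue are pairwise distinct, a contradiction.
\end{proof}

We write numbers $0\leq i<M$ in base $B$, with digits $i[0],\ldots,i[m-1]$. For a set $V$ of digit positions, let $i|_V:=\sum_{t\in V}i[t]B^t$. We say $i$ is \emph{supported on} $V$ if $i=i|_V$.

\begin{defi}
A \emph{condition} consists of two sets $V_1$ and $V_2$ of digit positions and a set $T$ of pairs $(i_0,j_0)$, where $i_0$ is supported on $V_1$ and $j_0$ on $V_2$. Its \emph{size} is $|V_1|+|V_2|$. A pair $(i,j)$ \emph{satisfies} it if $0\leq i,j<M$ and $(i|_{V_1},j|_{V_2})\in T$.
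\end{defi}

A condition can have about $M^2$ satisfying pairs, which is too many to put in a list. Instead, we list only the digits that matter and let the query add the others. For lists $U_0,U_1,\ldots,U_g,U'_1,\ldots,U'_g$, we define the Berge-acyclic query
\[
\test(y):=\bigl(y\doteq u_g\cdots u_1\,p\,v_1\cdots v_g\bigr)\wedge(p\in U_0)\wedge\bigwedge_{s=1}^{g}\bigl(u_s\in U_s\wedge v_s\in U'_s\bigr).
\]
All variables other than $y$ are fresh, and we call $p$ the \emph{core}. Each test in a query has its own lists.

\begin{lem}\label{lem:test}
For every \emph{center} $C\in\{\tc,\tc R\tc\}$ and every condition of size $d$, there are lists of factors of $F$, each with at most $2B^{d+m/g}$ entries, such that the following hold on any catalogue that contains them.
\begin{enumerate}
\item If $y$ is plain and $\test(y)$ holds, then $y=uCv$ with $u,v\in\{\ta,\tb\}^*$, and $(i,j):=(|u|,|v|)$ satisfies the condition. Moreover, the core is $\lambda(i|_{V_1})\,C\,\rho(j|_{V_2})$.
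\item If $(i,j)$ satisfies the condition, then $\test(y)$ holds for $y=\lambda(i)\,C\,\rho(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Split the digit positions into intervals $G_1,\ldots,G_g$ of length $m/g$, where $G_1$ holds the \emph{most} significant positions. Let $t_s:=1+\max G_s$.

Let $U_0:=\{\lambda(i_0)\,C\,\rho(j_0)\mid(i_0,j_0)\in T\}$. Let $U'_s$ consist of all words $b[o,o+o')$ where $b$ is a $t_s$-block, $o$ is supported on $V_2\cap[0,t_s)$, and $o'$ is supported on $G_s\setminus V_2$. These supports are disjoint, so $o+o'<B^{t_s}$ and the word is well defined. Let $U_s$ consist of the reversals of the words obtained in the same way from $V_1$. The bound on the number of entries is immediate.

For (1), all pieces of $y$ are plain and hence belong to their lists. Thus $p=\lambda(i_0)C\rho(j_0)$ for some $(i_0,j_0)\in T$, and $j=j_0+|v_1|+\cdots+|v_g|$. The summands are supported on the pairwise disjoint sets $V_2,G_1\setminus V_2,\ldots,G_g\setminus V_2$. So there are no carries, $j<M$, and $j|_{V_2}=j_0$. The same argument applies to $i$.

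For (2), let $J_0:=j|_{V_2}$ and $J_s:=J_{s-1}+j|_{G_s\setminus V_2}$, so that $J_g=j$. Let $v_s:=R[J_{s-1},J_s)$. The numbers $J_{s-1}$ and $J_s$ have the same digits at all positions from $t_s$ upwards, and so $v_s$ lies inside one $t_s$-block. Its offset in this block is $J_{s-1}\bmod B^{t_s}$, which is supported on $V_2\cap[0,t_s)$ because we add the more significant intervals first. Hence $v_s\in U'_s$, and $\rho(j)=\rho(J_0)v_1\cdots v_g$. The left side is symmetric, as $R$ is a palindrome.
\end{proof}

The query $\test(y)$ depends only on $g$ and on the numbers of its lists. The condition, the center, and the parameters $B$, $m$ and $m_0$ affect only the input word.

\subsection{Cliques}\label{subsec:clique}
Our first reduction needs no long repetitions and no pairs of shared variables.

\begin{prop}\label{prop:clique}
Let $\gamma\geq1$. If every Berge-acyclic query can be checked on $\docs_0$ in time $O(n^\gamma)$, then for every $g\geq2$, we can detect $3g$-cliques in $N$-vertex graphs in time $O(N^{\gamma(g+3)})$.
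\end{prop}
\begin{proof}
Let the vertices be $0,\ldots,N-1$, with no loops, and let $B$ be the least power of four with $B\geq\max(N,4)$. Let $m=m_0=g$. We look for numbers $i,j,k<M$ whose $3g$ digits are pairwise adjacent vertices. They are represented by
\[
x=\lambda(i)\,\tc R\tc\,\rho(k),\qquad y=\lambda(i)\,\tc\,\rho(j),\qquad z=\lambda(M-1-j)\,\tc\,\rho(k).
\]
The query consists of $\plain(x)$, the equation $x\doteq y\,t\,z$, the query $t\in W_2$ with $W_2:=\{\ta,\tb\}$, and one test for each pair of the $3g$ digits. Each test has size $2$ and requires that its two digits are adjacent vertices.

If both digits belong to $i$ or $j$, we test $y$ with center $\tc$. If one belongs to $i$ and the other to $k$, we test $x$ with center $\tc R\tc$. In the remaining cases we test $z$ with center $\tc$. This is possible because the digits of $M-1-j$ are $B-1-j[0],\ldots,B-1-j[m-1]$. The query is Berge-acyclic and depends only on $g$.

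If there is a clique, we use the three words above and let $t$ be the letter $R[j,j+1)$. Then $x=ytz$, and the tests hold by Lemma~\ref{lem:test}(2).

Conversely, take a satisfying assignment. Then $x$, $y$, $t$ and $z$ are plain. By Lemma~\ref{lem:test}(1), we have $x=u\,\tc R\tc\,v$, $y=u_1\tc v_1$ and $z=u_2\tc v_2$, where $u,v,u_1,v_1,u_2,v_2$ do not contain $\tc$. As $t\in\{\ta,\tb\}$, it follows that $u_1=u$, $v_2=v$ and $|u_2|=M-1-|v_1|$. Hence all tests refer to the same numbers $i=|u|$, $j=|v_1|$ and $k=|v|$, whose digits form a clique.

There is a constant number of lists, each with $O(B^3)$ entries of length $O(M)$. The catalogue thus has length $O(N^{g+3})$ and can be built in that time. It belongs to $\docs_0$ by Lemma~\ref{lem:catalogue}(3).
\end{proof}

If $\gamma<\omega$, then for large $g$ this contradicts the $k$-Clique Hypothesis.

\subsection{Satisfiability}\label{subsec:sat}
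To go beyond $\omega$, we need constraints that involve three numbers at once, although a test sees only two. By repeatedly prepending a word of length $k$, an acyclic query can turn the pair $(i,j)$ into $(i+B^sk,\,j)$. We leave a small fraction of the digits of $i$ and $k$ empty. For a suitable shift $s$, the digits that we want to read from either number then meet empty digits of the other.

\begin{prop}\label{prop:sat}
Let $0\leq\alpha\leq1$ and $0<\varepsilon\leq1$. If every acyclic query can be checked on $\docs_\alpha$ in time $O(n^{2+\alpha-\varepsilon})$, then for every $r$, we can solve $r$-SAT with $\nu$ variables in time $O(2^{(1-\varepsilon/4)\nu})$.
\end{prop}

We first describe the encoding and prove the shifting property as Lemma~\ref{lem:shift}. Let $r\geq2$, and let $\delta>0$ be a small constant. Choose distinct primes $p_1,\ldots,p_r$ such that $\sum_l1/p_l\leq\delta$ and such that their product $P$ is at least $(r+1)/\delta$. Choose an even $\beta\geq1/\delta$. Let $B:=2^\beta$ and $g:=P$. These are constants. For a multiple $m$ of $P$, let $m_0:=\lceil(1-\alpha)m\rceil$.

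An integer is a \emph{gap} if it is divisible by some $p_l$. Let $I$ and $I'$ be the sets of non-gaps in $[0,m)$ and in $[m_0,m-P)$, respectively. A triple $(i,j,k)$ is \emph{valid} if $i$ and $j$ are supported on $I$, the number $k$ is supported on $I'$, and all digits are less than $B/2$. A valid triple stores $\beta-1$ bits in each available digit, and so in total
\begin{equation}\label{eq:bits}
(\beta-1)(2|I|+|I'|)\ \geq\ (1-\delta)^2(2+\alpha)\log_2M-O(1)
\end{equation}
bits. A \emph{class} consists of the available digits of one of $i$, $j$ and $k$ whose positions have a given residue modulo $P$. There are $3P$ classes, each with at most $m/P$ digits.

\begin{lem}\label{lem:shift}
For every $r$-tuple $\sigma$ of classes, there is a shift $0\leq s<P$, independent of $m$, with the following property. For every valid $(i,j,k)$, we have $i+B^sk<M$, and each digit in the classes of $\sigma$ appears in the pair $(i+B^sk,\,j)$, at a position that does not depend on the triple.
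\end{lem}
\begin{proof}
Let the $l$-th class of $\sigma$ have residue $a_l$. By the Chinese remainder theorem, we can choose $s$ such that $s\equiv a_l\pmod{p_l}$ whenever this class belongs to $i$, and $s\equiv-a_l\pmod{p_l}$ whenever it belongs to $k$.

All digits are less than $B/2$, and $k$ is supported below $m-P$. Hence adding $i$ and $B^sk$ causes no carries, the sum is less than $M$, and its digit at position $t$ is $i[t]+k[t-s]$. Here, digits at negative positions are zero.

If $i[t]$ is in the $l$-th class, then $p_l$ divides $t-s$. So $k[t-s]=0$, and the digit at $t$ is $i[t]$. If $k[t]$ is in the $l$-th class, then $p_l$ divides $t+s$. So $i[t+s]=0$, and the digit at $t+s$ is $k[t]$. The digits of $j$ are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Given an $r$-CNF formula with $\nu$ variables, take the least $m$ for which a valid triple stores at least $\nu$ bits, and assign the variables to distinct bits. By~\eqref{eq:bits},
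\[
M=O\bigl(2^{\nu/((1-\delta)^2(2+\alpha))}\bigr).
\]

\emph{The query.} Let $D:=B^{P-1}$. We begin with
\[
\bigwedge_{t=0}^{D-1}(y_{t+1}\doteq z\,y_t)\ \wedge\ (z\doteq z_1z_2)\wedge(z'\doteq z_2z_1)\wedge(y'\doteq z'\tc)\wedge\plain(y_D).
\]
Listing the first $D+3$ equations in this order gives a path that is a join tree, and $\plain(y_D)$ shares only $y_D$ with them. We add two kinds of tests, all with center $\tc$. Each shares one variable with the rest, so the query stays acyclic.
\begin{itemize}
\item For each residue modulo $P$, we test $y_0$, representing $(i,j)$, and $y'$, representing $(k,0)$. These tests require that the digits of $i$, $j$ and $k$ at all positions with this residue are as in a valid triple.
\item For each $r$-tuple $\sigma$ of classes, with shift $s$ from Lemma~\ref{lem:shift}, we test $y_{B^s}$. The test reads the positions at which the digits of $\sigma$ appear. It requires that they satisfy every clause whose variables are all stored in the classes of $\sigma$.
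\end{itemize}
The query depends only on $r$ and $\delta$. Every clause is checked by at least one test.

\emph{Correctness.} Take an assignment that satisfies the query. As $y_D=z^Dy_0$ is plain, so are all $y_t$, as well as $z$, $z'$ and $y'$. By Lemma~\ref{lem:test}(1), we have $y_0=u\,\tc\,v$ with $u,v\in\{\ta,\tb\}^*$. Likewise $y'=z'\tc$ contains exactly one $\tc$, and so $z'$ and $z$ contain none. The tests of the first kind show that $(i,j,k):=(|u|,|v|,|z|)$ is valid. Now $y_{B^s}=(z^{B^s}u)\,\tc\,v$, and so a test on this variable reads the pair $(i+B^sk,\,j)$. By Lemma~\ref{lem:shift}, the assignment stored in $(i,j,k)$ satisfies all clauses.

Conversely, let a valid triple $(i,j,k)$ store a satisfying assignment. Then $K$ divides $k$, and $i+Dk<M$ because this addition has no carries either. Let $z$ be the word with $\lambda(i+k)=z\,\lambda(i)$. As $R$ has period $K$, we have $\lambda(i+tk)=z^t\lambda(i)$ for all $t\leq D$. For the same reason, $z$ is a rotation of $\lambda(k)=(\theta_K)^{k/K}$. We set $y_t:=\lambda(i+tk)\,\tc\,\rho(j)$ and $z':=\lambda(k)$, and choose $z_1$ and $z_2$ accordingly. All values are factors of $F$, and all tests hold by Lemmas~\ref{lem:test}(2) and~\ref{lem:shift}.

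\emph{Size.} Every condition has size at most $rm/P$. Each list therefore has at most $2B^{(r+1)m/P}\leq2M^\delta$ entries. The catalogue $w$ has length $O(M^{1+\delta})$ and can be built in time $M^{1+\delta}\nu^{O(1)}$. As $M/K\leq M^\alpha\leq|w|^\alpha$, Lemma~\ref{lem:catalogue}(3) gives $w\in\docs_\alpha$.

The assumed algorithm hence decides satisfiability in time $2^{\eta\nu}\nu^{O(1)}$, where
\[
\eta=\frac{(1+\delta)(2+\alpha-\varepsilon)}{(1-\delta)^2(2+\alpha)}\leq\frac{1+\delta}{(1-\delta)^2}\Bigl(1-\frac\varepsilon3\Bigr).
\]
For sufficiently small $\delta$, depending only on $\varepsilon$, we have $\eta<1-\varepsilon/4$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. In particular, under SETH, for every $\varepsilon>0$ some fixed acyclic query cannot be checked in time $O(n^{3-\varepsilon})$, with or without fast matrix multiplication.

\section{Applying the Constructions: Width and Recursion}\label{sec:beyond}
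We now turn to two generalizations of acyclic queries, on unrestricted documents. In both, the best possible exponent is the one obtained by expanding the concatenation relation.

Following~\cite{GLS}, a query has \emph{generalized hypertree width} at most $h$ if there is a tree of sets of variables, called \emph{bags}, with three properties. The variables of each equation lie together in some bag. The bags that contain a given variable are connected. Finally, each bag is covered by the variables of at most $h$ equations.

\begin{thm}\label{thm:width}
Assuming SETH, for every $h\geq1$, the queries of generalized hypertree width at most $h$ have exponent $3h$ on $\Sigma^+$.
\end{thm}
\begin{proof}
Each equation has $O(n^3)$ tuples, and so each bag has $O(n^{3h})$ relevant tuples. Processing the tree bottom-up gives the upper bound, as in~\cite{GLS}.

For the lower bound, we use the construction of Section~\ref{subsec:sat} with $\alpha=1$, and store the assignment in $h$ valid triples. There are now $3hP$ classes. The proof of Lemma~\ref{lem:shift} gives, for each $r$-tuple $\sigma$ of these classes, one shift $s$ that works for all triples at once.

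We take $h$ copies of the query, with disjoint variables and separate lists. The tests of the first kind are unchanged. In each copy, the test for $\sigma$ is placed on $y_{B^s}$. It reads those digits of $\sigma$ that belong to this copy, and accepts any values. By Lemma~\ref{lem:test}(1), the cores $o_1,\ldots,o_h$ of these $h$ tests record the digits that were read. We add
\[
q\doteq o_1\,\tc\,o_2\,\tc\cdots\tc\,o_h\ \wedge\ q\in W_\sigma ,
\]
where $q$ is fresh, and $W_\sigma$ lists these words for all values of the digits that satisfy the clauses stored in $\sigma$. Each core contains exactly one $\tc$, so $q$ determines the cores. Correctness follows as before.

The $h$ copies have isomorphic join trees. We take one bag per node, containing the variables of the $h$ corresponding equations. For each $\sigma$, some bag contains $o_1,\ldots,o_h$. To this bag we attach a path with one bag for each equation in the expansion of the line above. Such a bag holds the variables of its equation and the cores that are still to be appended. There are at most $h-1$ of the latter, so the width is at most $h$.

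Each $W_\sigma$ has at most $M^\delta$ entries of length $O(M)$, and the catalogue still has length $O(M^{1+\delta})$. We now store $3h(1-\delta)^2\log_2M-O(1)$ bits. For $0<\varepsilon\leq1$ and small $\delta$, checking the query in time $O(n^{3h-\varepsilon})$ would thus solve $r$-SAT in time $O(2^{(1-\varepsilon/(4h))\nu})$, for every $r$.
\end{proof}

An $\fcdatalog$ program is a set of rules whose bodies consist of equations and relation atoms, and whose heads are relation atoms. It is evaluated by a least fixed point over the factors of the input word (see~\cite{BDF} for details). We call a program \emph{guarded} if, in each rule, the equations form an acyclic query, and the variables of each relation atom, including the head, occur together in one equation.

\begin{cor}\label{cor:datalog}
A guarded $\fcdatalog$ program $\Pi$ can be checked in time $O(|\Pi|^2n^3\log n)$. Assuming SETH, the exponent of guarded $\fcdatalog$ on $\Sigma^+$ is $3$.
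\end{cor}
\begin{proof}
We ground the program along its join trees, following the approach of~\cite{GGV}. In each rule, we assign every relation atom to an equation that contains its variables, and root the join tree at the equation of the head. We introduce a proposition for each fact, and for each edge of a join tree together with values for the variables shared along it.

For each equation and each of its $O(n^3)$ tuples, we write one Horn clause. Its premises are the matching propositions for the edges to the children and for the body atoms assigned to this equation. Its conclusion is the matching proposition for the edge to the parent or, at the root, the head fact. Because we have join trees, the facts in the least model are exactly those that $\Pi$ derives.

The Horn formula has size $O(|\Pi|n^3)$. After naming the propositions by sorting, its least model can be computed in linear time~\cite{DG}. For the lower bound, each query in the proof of Proposition~\ref{prop:sat} is a guarded program with a single rule.
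\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}
We have determined the cost of acyclic string queries, up to the two hypotheses in Theorem~\ref{thm:main}. The cubic bound is optimal in general, but it is only approached when a query shares pairs of variables \emph{and} the document has repetitions of almost linear exponent. If the query is Berge-acyclic, or if the repetitions have exponent at most $n^{\omega-2}$, then matrix multiplication time suffices. Even then, acyclic queries without recursion meet the same clique barrier as context-free parsing. For $\fcdatalog$, guarded rules lower the combined complexity from $\mathsf{EXP}$ to polynomial time, with the optimal exponent $3$.

Several questions remain. Our hard queries grow as their exponents approach the bounds in the table, so a single fixed query may still be cheaper, and it would be useful to compute the exponent of a given query. For guarded $\fcdatalog$, we do not know whether bounded repetitions help, since our use of matrix multiplication relies on processing each equation only once. The same question is open for queries of larger width. Finally, the complexity of satisfiability for word equations, and with it that of checking determinism in~\cite{BDF}, is not affected by our results.

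\begin{thebibliography}{99}
\bibitem{ABBK} A.~Abboud, A.~Backurs, K.~Bringmann, M.~K\"unnemann. Fine-grained complexity of analyzing compressed data: quantifying improvements over decompress-and-solve. FOCS 2017.
\bibitem{ABV} A.~Abboud, A.~Backurs, V.~Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. FOCS 2015.
\bibitem{ABS} N.~Alon, B.~Bukh, B.~Sudakov. Discrete Kakeya-type problems and small bases. \emph{Israel J. Math.} 174, 2009.
\bibitem{BDF} O.~M.~Bell, J.~D.~Day, D.~D.~Freydenberger. FC-Datalog as a framework for efficient string querying. ICDT 2025. Extended version: arXiv:2501.10344.
\bibitem{DG} W.~F.~Dowling, J.~H.~Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. \emph{J. Logic Programming} 1(3), 1984.
\bibitem{Dudek} B.~Dudek, N.~Fischer, G.~Gokaj, C.~Jin, M.~K\"unnemann, X.~Mao, M.~Red\v{z}i\'c. Classifying identities: subcubic distributivity checking and hardness from arithmetic progression detection. arXiv:2603.28843, 2026.
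\bibitem{FKRV} R.~Fagin, B.~Kimelfeld, F.~Reiss, S.~Vansummeren. Document spanners: a formal approach to information extraction. \emph{J. ACM} 62(2), 2015.
\bibitem{Coll} Fine-grained complexity of finding collinear points and arithmetic progressions. arXiv:2612.35694, 2026.
\bibitem{FP} D.~D.~Freydenberger, L.~Peterfreund. The theory of concatenation over finite models. ICALP 2021.
\bibitem{FT} D.~D.~Freydenberger, S.~M.~Thompson. Splitting spanner atoms: a tool for acyclic core spanners. ICDT 2022.
\bibitem{GGV} G.~Gottlob, E.~Gr\"adel, H.~Veith. Datalog LITE: a deductive query language with linear time model checking. \emph{ACM Trans. Comput. Log.} 3(1), 2002.
\bibitem{GLS} G.~Gottlob, N.~Leone, F.~Scarcello. Hypertree decompositions and tractable queries. \emph{J. Comput. Syst. Sci.} 64(3), 2002.
\bibitem{IP} R.~Impagliazzo, R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62(2), 2001.
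\bibitem{KMP} D.~E.~Knuth, J.~H.~Morris, V.~R.~Pratt. Fast pattern matching in strings. \emph{SIAM J. Comput.} 6(2), 1977.
\bibitem{KU} S.~Kumabe, Y.~Uezato. On the complexity of the matching problem of regular expressions with backreferences. ICALP 2026. arXiv:2605.07289.
\bibitem{Lot} M.~Lothaire. \emph{Combinatorics on Words}. Cambridge University Press, 1997.
\bibitem{NP} J.~Ne\v{s}et\v{r}il, S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.} 26(2), 1985.
\bibitem{TY} R.~E.~Tarjan, M.~Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. \emph{SIAM J. Comput.} 13(3), 1984.
\bibitem{Val} L.~G.~Valiant. General context-free recognition in less than cubic time. \emph{J. Comput. Syst. Sci.} 10(2), 1975.
\bibitem{Yan} M.~Yannakakis. Algorithms for acyclic database schemes. VLDB 1981.
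\end{thebibliography}
\end{document}
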